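\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\og}{\overline g}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Homotopy classes without minimal maps\\ between negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimal surface system and the graphical mean curvature flow for maps between closed manifolds. In every dimension $n\ge3$ we construct a closed manifold with two negatively curved metrics, the target metric being hyperbolic, such that no map homotopic to the identity has a minimal graph. Hence the Eells--Sampson theorem has no analogue for minimal maps, and Schoen's theorem on minimal diffeomorphisms of surfaces does not extend to negatively curved manifolds of any higher dimension. For the same metrics, the graphical mean curvature flow breaks down in finite time from every smooth initial map in the class.
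\end{abstract}

\section{Introduction}

Let $(M,g)$ and $(N,h)$ be closed connected Riemannian manifolds of dimensions $m$ and $k$, and let $0<T\le+\infty$. This paper is concerned with the graphical mean curvature flow
\begin{equation}\label{flow}
\pa_tu=G^{ij}(\nabla du)_{ij},\qquad G=g+u^*h,
\end{equation}
for maps $u:M\times[0,T)\to N$, and with its stationary form, the minimal surface system
\begin{equation}\label{mss}
G^{ij}(\nabla du)_{ij}=0 .
\end{equation}
Here $G$ is the metric induced on the graph of $u$ by the product metric $g+h$, $(G^{ij})$ is its inverse, and $\nabla du$ is the second fundamental form of the map $u$ with respect to $g$ and $h$. The system (\ref{flow}) says that the graph moves by mean curvature in $M\times N$, up to a tangential reparametrization. A solution of (\ref{mss}) is called a {\it minimal map}: its graph is a minimal submanifold.

Minimal maps are natural candidates for canonical representatives of homotopy classes. They are tied to several classical problems.
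\begin{itemize}
\item[1.] If $G$ is replaced by $g$, then (\ref{flow}) becomes the heat flow of harmonic maps. Eells--Sampson \cite{ES} proved that, when $N$ has nonpositive sectional curvature, this flow exists for all time and every homotopy class contains a harmonic map.

\item[2.] For maps between Euclidean spaces, Lawson--Osserman \cite{LO} showed that the Dirichlet problem for (\ref{mss}) is solvable on convex planar domains, but has no Lipschitz solution for certain smooth data on the unit ball of $\R^4$. Their argument bounds the volume of a minimal graph by a boundary integral, and no such bound is available on a closed manifold.

\item[3.] Schoen \cite{Sch} proved that every diffeomorphism between closed hyperbolic surfaces is homotopic to a minimal diffeomorphism. Existence holds for variable negative curvature as well. One minimizes area in the product \cite{SY2}, and the two projections of the minimizer are diffeomorphisms by the univalence theorem of Schoen--Yau \cite{SY1}.
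\end{itemize}

Whether (\ref{flow}) stays graphical, exists for all time, and produces a minimal map in the given class are the basic questions of the subject; see for instance the introduction of Assimos--Savas-Halilaj--Smoczyk \cite{ASS}. Following the work of Ecker--Huisken \cite{EH} on hypersurfaces, positive answers in higher codimension were obtained by Wang \cite{W}, Tsui--Wang \cite{TW}, Lee--Lee \cite{LL}, Savas-Halilaj--Smoczyk \cite{SS}, and in \cite{ASS}. These results impose curvature conditions together with a restriction on the differential of the initial map, typically that it decreases area. Uniqueness of minimal maps into nonpositively curved targets, again under restrictions on the singular values, was studied by Jia--Li--Yang \cite{JLY}. In the opposite direction, Eells \cite{E} pointed out that some homotopy classes contain no minimal map. For example, a minimal map is harmonic for its induced metric, while by Eells--Wood \cite{EW} no metric on the $2$-torus admits a harmonic map of degree one to $\Sp^2$. An obstruction of this kind cannot occur for a nonpositively curved target, precisely because of \cite{ES}.

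This leaves the following problem. {\it Does every homotopy class of maps into a closed manifold of nonpositive curvature contain a minimal map? Is this true at least for the class of a diffeomorphism between negatively curved manifolds, as it is for surfaces?} We know of no earlier answer in dimensions $n\ge3$. The difficulty for a counterexample is that one has to exclude minimal graphs of arbitrarily large slope and volume. Our first theorem answers both questions in the negative.

\begin{theorem}\label{main}
For every $n\ge3$ there is $R_n>0$ with the following property. Let $(N,h)$ be a closed hyperbolic $n$-manifold that contains an embedded geodesic ball of radius $R_n$. Then $N$ carries a smooth metric $g$ of negative sectional curvature such that:
\begin{itemize}
\item[(i)] no smooth map $u:(N,g)\to(N,h)$ homotopic to the identity is minimal;
\item[(ii)] more generally, no continuous map homotopic to the identity has a graph that is the support of a stationary $n$-varifold in $(N\times N,g+h)$.
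\end{itemize}
Both conclusions remain true for all pairs of smooth metrics in a $C^2$-neighborhood of $(g,h)$.
\end{theorem}

We take $g=\ve^2\og$, with $\og$ negatively curved and $\ve$ small. The proof rests on two observations.
\begin{itemize}
\item[1)] For small $\ve$, minimal graphs are governed by the harmonic map equation in the {\it reverse} direction. If $v:(N,h)\to(N,\og)$ is approximately harmonic, then a maximum principle forces every minimal map $u$ to be an approximate right inverse of $v$. No bound on the slope or the volume of $u$ is needed.
\item[2)] For $n\ge3$ one can choose $\og$ so that $v$ reverses orientation on a region whose image is much larger than the error in 1). Such a map has no continuous approximate right inverse of degree one.
\end{itemize}

Several ingredients come from earlier work. The use of the distance function on a nonpositively curved manifold goes back to Schoen--Yau \cite{SY3}, and the barrier principle in arbitrary codimension is that of Jorge--Tomi \cite{JT} and White \cite{Wh}. That harmonic extensions of diffeomorphisms of spheres can degenerate in dimensions at least three was discovered by Melas \cite{Me} and Laugesen \cite{La}. Twisting a hyperbolic metric slowly across a wide annulus is a device of Farrell--Jones \cite{FJ}. Farrell, Jones and Ontaneda used exotic smooth and piecewise linear structures to find non-injective harmonic homotopy equivalences in dimensions $n\ge6$; see the survey \cite{FO}. Our twist is isotopic to the identity, so no exotic structure is involved. We prove the forms of these ingredients that we use.

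\begin{remark}{\rm
a) By item 3 above, the restriction $n\ge3$ is sharp.\\
b) The fundamental group of a closed hyperbolic manifold is residually finite. Hence every closed hyperbolic manifold $N_0$ of dimension $n\ge3$ has a finite cover $N$ as in Theorem \ref{main}. A map homotopic to the covering $N\to N_0$ lifts to a map homotopic to the identity. So {\it every} such $N_0$ is the target of a homotopy class that has a negatively curved domain and contains no minimal map.\\
c) By Mostow rigidity, every self homotopy equivalence of $N$ is homotopic to an isometry of $h$. Thus no homotopy equivalence $(N,g)\to(N,h)$ is minimal.}
\end{remark}

Theorem \ref{main} alone would still allow the flow (\ref{flow}) to exist forever and degenerate at infinite time. Our second theorem rules this out for all initial data. As in the work of Chen--Ding \cite{CD} on harmonic maps, the singularity is forced by the fact that a smooth flow preserves the homotopy class. Here, however, no smallness is assumed.

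\begin{theorem}\label{blowup}
Let $(N,h)$ and $g$ be as in Theorem \ref{main}. There is $C>0$ such that, for every smooth $u_0:(N,g)\to(N,h)$ homotopic to the identity, the maximal smooth solution of (\ref{flow}) with initial value $u_0$ has a finite existence time
$$
T\le C\Big(1+\sup_{x\in\Hy^n}d_h\big(x,\widetilde u_0(x)\big)\Big).
$$
Here $\widetilde u_0$ is a lift of $u_0$ that commutes with the deck transformations. Moreover,
$$\limsup_{t\uparrow T}\ \max_N\big(|du|+|\nabla du|\big)=+\infty.$$
\end{theorem}

The dimensions of the domain and of the target need not be equal.

\begin{corollary}\label{cor}
For all $m\ge3$ and $k\ge3$ there are closed manifolds of nonpositive sectional curvature, of dimensions $m$ and $k$, and a homotopy class of maps from the first to the second that contains no minimal map.
\end{corollary}

We do not decide the case $k=2$, nor the case where both metrics have constant curvature.

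Here is the plan of the paper. Section 2 introduces barriers and establishes observations 1) and 2) for an arbitrary barrier. Section 3 produces a harmonic extension with a negative Jacobian, and Section 4 uses it to construct the metric $\og$ and a barrier. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 5, and Theorem \ref{blowup} in Section 6.

\section{Barriers for the graph of a map}

In this section $N$ is a closed $n$-manifold with two metrics $\og$ and $h$, and $\og$ has sectional curvature $K\le0$. We write $M$ for $N$ equipped with $\og$. Let $X\cong\R^n$ be the universal cover, $\Gamma$ the deck group, and $d$ the distance of $\og$ on $X$. A continuous self-map of $N$ that is homotopic to the identity has a lift to $X$ commuting with $\Gamma$. We fix such a lift and denote it by the same letter. It is at bounded distance from the identity.

For $z\in M$, let $b(z)\ge0$ be the largest number such that $K\le-b(z)^2$ on the closed ball of radius $\frac12$ about $z$, and put
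$$\kappa(z)=b(z)\tanh\frac{b(z)}2 .$$
For a smooth map $v:(N,h)\to(M,\og)$, let $\tau(v)=\tr_h\nabla dv$ be its tension field. Let $\sigma_v$ be the sum of the squares of the $n-1$ smallest singular values of $dv$. If $\{e_i\}$ is an $h$-orthonormal basis and $\perp$ denotes the projection onto any hyperplane, then
\begin{equation}\label{sigma}
\sum_{i=1}^n\big|(dv\,e_i)^\perp\big|^2\ge\sigma_v .
\end{equation}

We call $(v,w)$ a {\it barrier} for $(\og,h)$ if $v:N\to M$ is smooth and homotopic to the identity, $w\in C^\infty(N)$ satisfies $w\ge1$, and the following two conditions hold.
\begin{itemize}
\item[(B1)] $\Delta_hw+|\tau(v)|<(\kappa\circ v)\,\sigma_v$ on $N$.
\item[(B2)] There are an embedded closed $n$-ball $D\subset X$ and an interior point $y_0$ of $D$ such that $v|_D$ is an orientation reversing embedding and
$$d\big(v(y_0),v(\pa D)\big)>\max_Nw .$$
\end{itemize}
Both inequalities are strict. Hence $(v,w)$ remains a barrier after a $C^2$-small change of $(\og,h)$ that keeps $K\le0$. To a barrier we associate the function
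\begin{equation}\label{F}
F(x,y)=d\big(x,v(y)\big)-w(y),\qquad (x,y)\in X\times X .
\end{equation}
It is invariant under the diagonal action of $\Gamma$. Since $w\ge1$, it is smooth on a neighborhood of $\{F\ge0\}$.

We begin with a form of the second variation formula.

\begin{lemma}\label{hess}
Let $x,z\in X$ with $d(x,z)\ge1$, and let $\xi\in T_xX$, $\zeta\in T_zX$. Denote by $\xi^\perp,\zeta^\perp$ their components orthogonal to the geodesic joining $x$ and $z$. Then the Hessian of $d$ on $(X\times X,\og+\og)$ satisfies
$$
\nabla^2d\big((\xi,\zeta),(\xi,\zeta)\big)\ge\kappa(x)|\xi^\perp|^2+\kappa(z)|\zeta^\perp|^2 .
$$
\end{lemma}

\pf Let $c$ be the unit speed geodesic from $z$ to $x$, and let $J$ be the normal Jacobi field along $c$ with end values $\zeta^\perp$ and $\xi^\perp$. The left side equals
$$\int_0^{d(x,z)}\big(|J'|^2-\langle R(J,c')c',J\rangle\big)\,ds,$$
and the integrand is nonnegative. On $[0,\frac12]$ it is at least $|J'|^2+b^2|J|^2$, where $b=b(z)$. The function $\mu(s)=b\tanh\big(b(\frac12-s)\big)$ satisfies $\mu'=\mu^2-b^2$, so
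$$|J'|^2+b^2|J|^2=|J'+\mu J|^2-\big(\mu|J|^2\big)' .$$
Therefore $[0,\frac12]$ contributes at least $\mu(0)|J(0)|^2=\kappa(z)|\zeta^\perp|^2$. The same argument applies at the other end. \qed

The Levi-Civita connection of $\ve^2\og+h$ does not depend on $\ve$, and so neither does $\nabla^2F$. For a tangent plane $P$, we write $\tr_P$ for the trace over $P$ with respect to $\ve^2\og+h$.

\begin{lemma}[{\rm convexity}]\label{convex}
Assume that $\og$ has negative curvature and that $(v,w)$ is a barrier. There are $\ve_0,c_0>0$ such that, for $0<\ve\le\ve_0$,
$$\tr_P\nabla^2F\ge c_0$$
at every point where $F\ge0$ and for every $n$-plane $P\subset\ker dF$. The constants can be chosen uniformly on a $C^2$-neighborhood of $(\og,h)$.
\end{lemma}

\pf By compactness, $\kappa\ge\kappa_0>0$, and there is $c_0>0$ with
$$(\kappa\circ v)\,\sigma_v-|\tau(v)|-\Delta_hw\ge2c_0 .$$
Below, $C\ge1$ depends only on upper bounds for $\kappa$ and for the first two derivatives of $v$ and $w$. Norms of vectors tangent to the first factor are taken with respect to $\og$.

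Fix $(x,y)$ with $F(x,y)\ge0$, so that $d(x,v(y))\ge1$. Choose an orthonormal basis $(\xi_i,\eta_i)$, $1\le i\le n$, of $P$ that diagonalizes the quadratic form $(\xi,\eta)\mapsto|\eta|_h^2$. Then $\eta_i=c_ie_i$ for some $h$-orthonormal basis $\{e_i\}$ of $T_yX$, and
\begin{equation}\label{ci}
c_i^2=1-\ve^2|\xi_i|^2 .
\end{equation}
Since $dF(\xi_i,\eta_i)=0$, the component of $\xi_i$ along the geodesic from $x$ to $v(y)$ has length at most $|dv|+|dw|$. Thus
\begin{equation}\label{par}
|\xi_i|^2\le|\xi_i^\perp|^2+C .
\end{equation}
Let $\nu$ be the gradient of $d(x,\cdot)$ at $v(y)$, which is a unit vector. By the chain rule,
$$
\nabla^2F\big((\xi,\eta),(\xi,\eta)\big)=\nabla^2d\big((\xi,dv\,\eta),(\xi,dv\,\eta)\big)+\langle\nu,\nabla dv(\eta,\eta)\rangle-\nabla^2w(\eta,\eta).
$$
Hence Lemma \ref{hess} gives
$$
\tr_P\nabla^2F\ge\kappa_0\sum_i|\xi_i^\perp|^2+\sum_ic_i^2a_i,
$$
where
$$
a_i=\kappa(v(y))\big|(dv\,e_i)^\perp\big|^2+\langle\nu,\nabla dv(e_i,e_i)\rangle-\nabla^2w(e_i,e_i).
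$$
We have $|a_i|\le C$, and $\sum_ia_i\ge2c_0$ by (\ref{sigma}). Using (\ref{ci}) and (\ref{par}), we obtain
$$
\tr_P\nabla^2F\ge2c_0-nC^2\ve^2+(\kappa_0-C\ve^2)\sum_i|\xi_i^\perp|^2 .
$$
This is at least $c_0$ when $\ve$ is small. The numbers $\kappa_0$, $c_0$ and $C$ are locally uniform in the metrics. \qed

The next lemma is the topological obstruction. It requires only continuity of $u$.

\begin{lemma}[{\rm degree obstruction}]\label{degree}
Let $(v,w)$ be a barrier. Every continuous map $u:M\to N$ homotopic to the identity satisfies
$$\max_{x\in X}F\big(x,u(x)\big)>0 .$$
\end{lemma}

\pf The maximum exists by $\Gamma$-invariance. Suppose it is not positive. With $W=\max w$, we then have
\begin{equation}\label{close}
d\big(x,v(u(x))\big)\le W\quad\hbox{for all }x\in X .
\end{equation}
Since $u$ is at bounded distance from the identity of $X\cong\R^n$, the geodesic homotopy between them is proper. So $u$ is proper and has degree one. The set $U=u^{-1}({\rm int}\,D)$ is therefore bounded and open, $u(\pa U)\subset\pa D$, and the Brouwer degree $\deg(u,U,y_0)$ equals $1$. Put $x_0=v(y_0)$. As $v|_D$ is an orientation reversing embedding,
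$$\deg(v\circ u,U,x_0)=-1 .$$
If $x\in\pa U$, then $v(u(x))\in v(\pa D)$ has distance greater than $W$ from $x_0$ by (B2). In view of (\ref{close}), the geodesic from $v(u(x))$ to $x$ misses $x_0$. Homotopy invariance of the degree now gives $\deg({\rm id},U,x_0)=-1$. This is impossible, because the identity has degree $0$ or $1$. \qed

\section{A harmonic extension with negative Jacobian}

From now on $n\ge3$. Let $\gamma$ be the round metric on $\Sp^{n-1}\subset\R^n$, and let $d\theta$ be the rotation invariant probability measure.

\begin{lemma}\label{phi}
There is a diffeomorphism $\va$ of $\Sp^{n-1}$, smoothly isotopic to the identity, such that
$$\det\int_{\Sp^{n-1}}\va(\theta)\otimes\theta\,d\theta<0 .$$
\end{lemma}

\pf Let $\{{\bf e}_j\}$ be the standard basis of $\R^n$, and let $\beta_\lambda$ be the flow on the sphere of
$$\dot\theta_i=\theta_i^3-\theta_i\sum_l\theta_l^4,\qquad 1\le i\le n .$$
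The $2n$ sets $Q_j^\pm=\{\pm\theta_j>|\theta_i|\ \hbox{for all }i\ne j\}$ cover the sphere up to a null set. On $Q_j^\pm$ we have $\theta_j^2\ge1/n$, and the ratios $q_i=\theta_i/\theta_j$, $i\ne j$, satisfy $\dot q_i=-\theta_j^2q_i(1-q_i^2)$. Hence $\beta_\lambda\to\pm{\bf e}_j$ pointwise on $Q_j^\pm$ as $\lambda\to\infty$.

On a connected manifold of dimension at least two, the diffeomorphisms isotopic to the identity act transitively on ordered tuples of distinct points. So there is such a diffeomorphism $\alpha$ of $\Sp^{n-1}$ that interchanges ${\bf e}_1$ and $-{\bf e}_1$ and fixes $\pm{\bf e}_j$ for $j\ge2$. By symmetry, $\int_{Q_j^\pm}\theta\,d\theta=\pm c\,{\bf e}_j$ for some $c>0$. Dominated convergence yields
$$
\lim_{\lambda\to\infty}\int_{\Sp^{n-1}}\alpha(\beta_\lambda(\theta))\otimes\theta\,d\theta=2c\,{\rm diag}(-1,1,\dots,1).
$$
Take $\va=\alpha\circ\beta_\lambda$ with $\lambda$ large. \qed

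Fix this $\va$. Let $(r,\theta)$ be polar coordinates on $\Hy^n$ about a point $o$, so that the metric is $dr^2+\sinh^2r\,\gamma$. We regard $\va=\va(\theta)$ as an $\R^n$-valued function on $\Hy^n\setminus\{o\}$.

\begin{lemma}\label{poisson}
There is a harmonic function $H:\Hy^n\to\R^n$ such that $|H|<1$, $\det dH(o)<0$, and
\begin{equation}\label{decay}
|H-\va|+|\nabla(H-\va)|\le Ce^{-r}\quad\hbox{for }r\ge2 .
\end{equation}
\end{lemma}

\pf In the ball model $y=\tanh(r/2)\,\theta$, let $H$ be the Poisson integral
$$H(y)=\int_{\Sp^{n-1}}\Big(\frac{1-|y|^2}{|y-\theta'|^2}\Big)^{n-1}\va(\theta')\,d\theta' .$$
It is harmonic for the hyperbolic metric and extends continuously to the closed ball with boundary values $\va$. Being a strict average of unit vectors, it satisfies $|H|<1$. Its differential at $y=0$ is $2(n-1)\int\va\otimes\theta\,d\theta$, which has negative determinant.

Let $\chi_0(r)$ be smooth, equal to $0$ for $r\le\frac12$ and to $1$ for $r\ge1$, and set $Z=H-\chi_0\va$. Then $Z\to0$ as $r\to\infty$. Since $\Delta\va=\sinh^{-2}r\,\Delta_\gamma\va$, we have $|\Delta Z|\le C\sech r$. On the other hand, because $n\ge3$,
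$$\Delta\sech r=(2\tanh^2r-n)\sech r\le-\sech r .$$
The maximum principle, applied to each component, gives $|Z|\le C\sech r$. The interior gradient estimate on unit balls then gives (\ref{decay}). \qed

\section{Existence of a barrier}

This section is devoted to the following construction.

\begin{theorem}\label{exist}
For every $n\ge3$ there is $R_n>0$ such that, if a closed hyperbolic $n$-manifold $(N,h)$ contains an embedded geodesic ball of radius $R_n$, then there are a metric $\og$ on $N$ of negative curvature and a barrier for $(\og,h)$.
\end{theorem}

\pf Let $o$ be the center of the embedded ball, and identify the balls $B_r=B_r(o)$ with balls of $\Hy^n$. The construction involves two parameters: a width $\Lambda\ge1$, which is chosen first, and a large radius $r_1\ge5$. Both will depend only on $n$. Put
$$L=\tfrac12e^{r_1},\qquad s=r-r_1 .$$
All constants denoted by $C$, $C_1$, $C_2$ are independent of $r_1$. We first define a metric $g_0$ that is flat on $B_{r_1}$, and perturb it at the end.

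Choose a smooth isotopy $\va_r$ with $\va_r={\rm id}$ for $r\le1$ and $\va_r=\va$ for $r\ge2$. Choose a smooth function $\rho(r)$ with $\rho'>0$, $\rho=r$ for $r\le1$, and $\rho=L+s$ for $s\ge-2$. Then
$$\Psi(r,\theta)=\rho(r)\va_r(\theta)$$
is an orientation preserving diffeomorphism from $B_{r_1+2}$ onto the Euclidean ball of radius $L+2$, and
\begin{equation}\label{Psi}
\Psi=(L+s)\va(\theta)\quad\hbox{for }-2\le s<2 .
\end{equation}
Fix smooth functions $p,q,\chi$ on $\R$, independent of the parameters, such that:
\begin{itemize}
\item $p=1$ on $(-\infty,0]$, $p''>0$ on $(0,\infty)$, and $p(s)=e^s$ for $s\ge2$;
\item $q(s)=s$ for $s\le1$, and $q=0$ for $s\ge2$;
\item $0\le\chi\le1$, $\chi=0$ near $(-\infty,0]$, and $\chi=1$ near $[1,\infty)$.
\end{itemize}
Set $f(\rho)=Lp(\rho-L)+q(\rho-L)$, so that $f(\rho)=\rho$ for $\rho\le L$. Define
\begin{equation}\label{g0}
g_0=\begin{cases}
\Psi^*\big(d\rho^2+f(\rho)^2\gamma\big)&\hbox{on }B_{r_1+2},\\
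ds^2+L^2e^{2s}\gamma_s&\hbox{for }2\le s\le\Lambda+2,\\
h&\hbox{outside }B_{r_1+\Lambda+2},
\end{cases}
\end{equation}
where
$$
\gamma_s=\Big(1-\chi\big(\tfrac{s-2}\Lambda\big)\Big)\va^*\gamma+\chi\big(\tfrac{s-2}\Lambda\big)\Big(1-\frac{e^{-2s}}{4L^2}\Big)^2\gamma .
$$
By (\ref{Psi}), the first line equals $ds^2+(Lp(s)+q(s))^2\va^*\gamma$ for $0\le s<2$. Also $Le^s-e^{-s}/(4L)=\sinh r$. So the three pieces fit together smoothly.

\medskip
\noindent{\bf Claim 1}. {\it If $\Lambda$ is fixed sufficiently large, then for all large $r_1$ the metric $g_0$ is flat on $\overline{B_{r_1}}$ and has negative curvature everywhere else.}

\medskip
On $B_{r_1+2}$, every sectional curvature is a convex combination of $-f''/f$ and $(1-f'^2)/f^2$. Both vanish for $s\le0$. For $0<s\le1$ we have $f''=Lp''>0$ and $f'=Lp'+1>1$. For $1\le s\le2$ the functions $p'$ and $p''$ have positive lower bounds, so $f''>0$ and $f'>1$ once $L$ is large.

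For $2\le s\le\Lambda+2$, write $G_s=L^2e^{2s}\gamma_s$. The metrics $\gamma_s$ are uniformly equivalent to $\gamma$ and bounded in $C^2(\Sp^{n-1})$. Their first two $s$-derivatives are $O(\Lambda^{-1}+L^{-2})$ in $C^1(\Sp^{n-1})$. All these bounds are independent of $\Lambda$ and $L$. The shape operator $A=\frac12G_s^{-1}\pa_sG_s$ of the level sets of $s$ therefore satisfies
$$|A-I|+|\pa_sA|\le C(\Lambda^{-1}+L^{-2}).$$
By scaling, the curvature of $G_s$ is $O(L^{-2})$, and the covariant derivative of $A$ along a level set has $G_s$-norm $O(L^{-1})$. Now use the Riccati equation $R(\cdot,\pa_s)\pa_s=-(\pa_sA+A^2)$ together with the equations of Gauss and Codazzi. They show that the curvature tensor of $g_0$ differs from that of constant curvature $-1$ by $O(\Lambda^{-1}+L^{-1})$. This proves Claim 1.

\medskip
From now on $\Lambda$ is fixed. We next define $v$. Let $\zeta(s)$ be a fixed smooth function with $0\le\zeta\le1$, $\zeta=0$ for $s\le-2$, and $\zeta=1$ for $s\ge-1$. On $B_{r_1}$ put
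$$V=LH+\zeta E,\qquad E=(L+s)\va-LH .$$
Since $V$ is a convex combination of $LH$ and $(L+s)\va$, we have $|V|<L$. Moreover $V=\Psi$ for $-1\le s<0$. Hence
$$v=\Psi^{-1}\circ V\ \hbox{ on }B_{r_1},\qquad v={\rm id}\ \hbox{ outside }B_{r_1}$$
defines a smooth self-map of $N$. Linear interpolation in the chart $\Psi$ is a homotopy from $v$ to the identity. We use the lift of $v$ given by this homotopy.

\medskip
\noindent{\bf Claim 2}. {\it The tension field of $v:(N,h)\to(N,g_0)$ vanishes outside $B_{r_1+\Lambda+2}$, and $|\tau(v)|\le C_1$ everywhere.}

\medskip
On $B_{r_1}$ the metric $g_0$ is Euclidean in the chart $\Psi$, so $\tau(v)=\Delta_hV$. This vanishes for $s\le-2$. For $-2\le s\le0$ we have $Le^{-r}\le e^2/2$ and $E=L(\va-H)+s\va$. Thus (\ref{decay}) gives $|E|+|\nabla E|\le C$. Furthermore
$$\Delta_hE=(n-1)\coth r\,\va+\frac{L+s}{\sinh^2r}\,\Delta_\gamma\va$$
is bounded. Hence $\Delta_hV=\Delta_h(\zeta E)$ is bounded.

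For $0\le s\le\Lambda+2$ the map $v$ is the identity and $g_0=ds^2+G_s$. Here $L^{-2}G_s$ is uniformly equivalent to $\gamma$ and bounded in $C^1$ as a function of $(s,\theta)$, and $\sinh r\ge L/2$. The tension field is the $h$-trace of the difference of the Christoffel symbols of $g_0$ and $h$. Its $\pa_s$-component is
$$(n-1)\coth r-\frac{\tr_\gamma\pa_sG_s}{2\sinh^2r}=O(1).$$
Its tangential component is $\sinh^{-2}r$ times the $\gamma$-trace of the difference of the Christoffel symbols of $G_s$ and $\gamma$. This has $\gamma$-norm $O(L^{-2})$, and hence $g_0$-norm $O(L^{-1})$. Finally, outside $B_{r_1+\Lambda+2}$ the map $v$ is a local isometry. This proves Claim 2.

\medskip
\noindent{\bf Claim 3}. {\it There is $w\in C^\infty(N)$ with $1\le w\le C_2r_1$ such that (B1) holds for $(g_0,h)$.}

\medskip
Put $r_2=r_1+\Lambda+3$ and $\ell=8(C_1+1)$. Let $\omega(r)$ be smooth and nonincreasing, with $\omega=1$ on $[0,r_2]$, $\omega=0$ on $[r_2+\ell,\infty)$, and $|\omega'|\le2/\ell$. Define
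$$w=1+(C_1+1)\int_r^\infty\omega(r')\tanh r'\,dr'$$
on $B_{r_2+\ell}$, and $w=1$ elsewhere. This function is smooth, also at $o$, and $1\le w\le C_2r_1$. A direct computation gives
$$\Delta_hw=-(C_1+1)\Big(\omega\,(\sech^2r+n-1)+\omega'\tanh r\Big).$$
On $B_{r_2}$ we get $\Delta_hw+|\tau(v)|\le-2(C_1+1)+C_1<0$, which implies (B1) there. Outside $B_{r_2}$ we have $\tau(v)=0$ and $\Delta_hw\le\frac14$. There $v$ is the identity, and $g_0=h$ on the ball of radius $\frac12$ about each point. So
$$(\kappa\circ v)\,\sigma_v=(n-1)\tanh\tfrac12>\tfrac14 .$$
This proves Claim 3.

\medskip
\noindent{\bf Claim 4}. {\it If $r_1$ is sufficiently large, then (B2) holds for $g_0$.}

\medskip
By Lemma \ref{poisson} there is $a\in(0,1)$, independent of $r_1$, such that $H$ is an orientation reversing embedding of $\overline{B_a}$. Let
$$c_1=\min_{\pa B_a}|H-H(o)|>0 .$$
Let $D$ be a lift of $\overline{B_a}$ to $X$, and let $y_0$ be its center. On $\overline{B_a}$ we have $\Psi\circ v=LH$, so $v|_D$ is an orientation reversing embedding. Straight segments in the Euclidean ball $\Psi(B_{r_1})$ are geodesics of $g_0$. Their lifts minimize distance in $X$, because $K\le0$. Therefore
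$$d\big(v(y_0),v(\pa D)\big)=c_1L=\tfrac12c_1e^{r_1}.$$
For large $r_1$ this exceeds $C_2r_1\ge\max w$. This proves Claim 4.

\medskip
Fix such an $r_1$ and set $R_n=r_2+\ell+1$. The whole construction takes place inside $B_{R_n}$, and $(v,w)$ is a barrier for $(g_0,h)$.

It remains to make the curvature strictly negative. Let $\beta(\rho)$ be smooth, equal to $\rho^3$ for $\rho\le L+1$ and to $0$ for $\rho\ge L+\frac32$. Let $\og$ be obtained from (\ref{g0}) by replacing $f$ with $f+\delta\beta$, where $\delta>0$. This is a smooth metric, with curvature $-6\delta$ at $o$. For $0<\rho\le L+1$ we have $(f+\delta\beta)''>0$ and $(f+\delta\beta)'>1$, so the curvature is negative there. On the compact region $L+1\le\rho\le L+2$ the curvature of $g_0$ is negative, and it stays negative for small $\delta$. Since $\og\to g_0$ smoothly as $\delta\to0$, the pair $(v,w)$ is a barrier for $(\og,h)$ when $\delta$ is small. \qed

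\section{Nonexistence of minimal maps and proof of Theorem \ref{main}}

Let $\og$ and $(v,w)$ be given by Theorem \ref{exist}, and let $\ve_0,c_0$ be given by Lemma \ref{convex}. We set
$$g=\ve_0^2\,\og .$$
This metric has negative curvature. The arguments below use only Lemmas \ref{convex} and \ref{degree}, so they apply equally to all pairs of metrics $C^2$-close to $(g,h)$.

Let $u:M\to N$ be smooth and homotopic to the identity. The function $\Phi(x)=F(x,u(x))$ is $\Gamma$-invariant, so it is defined on $M$. Let $P$ be the tangent plane to the graph of $u$. At points where $\Phi>0$, the chain rule gives
\begin{equation}\label{chain}
G^{ij}\nabla_i\nabla_j\Phi=\tr_P\nabla^2F+dF\big(0,\,G^{ij}(\nabla du)_{ij}\big),
\end{equation}
where the Hessian of $\Phi$ is taken with respect to $g$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}\quad (i) Suppose $u$ solves (\ref{mss}). By Lemma \ref{degree}, $\Phi$ has a positive maximum. At a maximum point $d\Phi=0$, which means that $P\subset\ker dF$. There (\ref{chain}) and Lemma \ref{convex} give
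$$0\ge G^{ij}\nabla_i\nabla_j\Phi=\tr_P\nabla^2F\ge c_0,$$
a contradiction.

(ii) Suppose $u$ is continuous and homotopic to the identity, and that its graph is the support of a stationary $n$-varifold $\mathcal V$. The manifold $Y=(X\times X)/\Gamma$ covers $M\times N$, and $F$ is defined on $Y$. The graph of the lift of $u$ descends to a compact set $\Sigma\subset Y$, which projects bijectively onto the graph of $u$. The covering is then injective on a neighborhood of $\Sigma$. So we may regard $\mathcal V$ as a stationary varifold in $Y$ with support $\Sigma$.

Consider the compact set of all $n$-planes $P$ based at points of $\Sigma\cap\{F\ge0\}$, and let $\nabla^PF$ be the projection of $\nabla F$ onto $P$. By Lemma \ref{convex}, $\tr_P\nabla^2F\ge c_0$ whenever $\nabla^PF=0$. By compactness there is $\lambda>0$ such that
$$\tr_P\nabla^2F+\lambda|\nabla^PF|^2>0$$
on the whole set. Let $\psi(s)=e^{\lambda s-1/s}$ for $s>0$ and $\psi(s)=0$ for $s\le0$. Then $\psi'\ge\lambda\psi$, and the vector field $\psi(F)\nabla F$ is smooth on $Y$. We cut it off away from $\Sigma$. At points of $\Sigma$,
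$$
{\rm div}_P\big(\psi(F)\nabla F\big)=\psi'(F)|\nabla^PF|^2+\psi(F)\tr_P\nabla^2F .
$$
This is positive where $F>0$ and zero elsewhere. By Lemma \ref{degree}, the open set $\{F>0\}$ meets the support of $\mathcal V$. Hence the first variation of $\mathcal V$ along this vector field is positive, contradicting stationarity. \qed

\noindent{\bf Proof of Corollary \ref{cor}.}\quad Take $(M,g)$ and $(N,h)$ as above with $n=3$. Using flat tori, consider the homotopy class of
$$M\times\T^{m-3}\to N\times\T^{k-3},\qquad (x,z)\mapsto(x,0).$$
Suppose $(u_1,u_2)$ is a minimal map in this class. The component $u_2$ is harmonic for the induced metric and null-homotopic. It lifts to a harmonic map into $\R^{k-3}$, so it is constant. Thus $u_1$ is a minimal map into $N$.

Lifting the homotopy from the projection to $u_1$, we obtain a function $\Phi(x,z)=F(x,u_1(x,z))$ on $M\times\T^{m-3}$. It has a positive maximum, by Lemma \ref{degree} applied to any slice $\{z={\rm const}\}$. Let $\{E_j\}_{j=1}^m$ be an orthonormal basis of the tangent plane to the graph at a maximum point, and let $\pi$ be the orthogonal projection onto $T(M\times N)$. Then $\pi E_j\in\ker dF$, and as in (\ref{chain}),
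\begin{equation}\label{neg}
\sum_j\nabla^2F(\pi E_j,\pi E_j)\le0 .
\end{equation}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\nabla^2F$ on $\ker dF\subset T(M\times N)$, with orthonormal eigenvectors $\xi_i$. By Lemma \ref{convex}, $\lambda_1+\lambda_2+\lambda_3\ge c_0$, and in particular $\lambda_3>0$. The numbers $a_i=\sum_j\langle E_j,\xi_i\rangle^2$ lie in $[0,1]$, and
$$\sum_ia_i=\sum_j|\pi E_j|^2\ge m-(m-3)=3 .$$
The left side of (\ref{neg}) equals $\sum_ia_i\lambda_i$, and
$$\sum_ia_i\lambda_i\ge\lambda_1+\lambda_2+\lambda_3+\lambda_3\Big(\sum_ia_i-3\Big)\ge c_0 .$$
This contradicts (\ref{neg}). \qed

\section{Finite time singularity and proof of Theorem \ref{blowup}}

We keep the notation of Section 5. The system (\ref{flow}) is quasilinear and strictly parabolic, so every smooth $u_0$ generates a unique smooth solution on a maximal interval $[0,T)$.

\medskip
\noindent{\bf Proof of Theorem \ref{blowup}.}\quad The flow is itself a homotopy. Hence each $u(\cdot,t)$ is homotopic to the identity, and $\widetilde u_0$ extends to a continuous family of lifts commuting with $\Gamma$. Set
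$$\Phi(x,t)=F\big(x,u(x,t)\big),\qquad \Theta(t)=\max_M\Phi(\cdot,t).$$
By Lemma \ref{degree},
\begin{equation}\label{pos}
\Theta(t)>0\quad\hbox{for all }0\le t<T .
\end{equation}

\noindent{\bf Claim 5}. {\it $\Theta(t)\le\Theta(0)-c_0t$ for $0\le t<T$.}

\medskip
Where $\Phi>0$, the equations (\ref{flow}) and (\ref{chain}) give
\begin{equation}\label{heat}
\pa_t\Phi-G^{ij}\nabla_i\nabla_j\Phi=-\tr_P\nabla^2F .
\end{equation}
Let $0<c<c_0$ and $0<t_1<T$. Suppose that $\Phi+ct$ attains its maximum over $M\times[0,t_1]$ at a point $(x_*,t_*)$ with $t_*>0$. Then $\Phi(x_*,t_*)=\Theta(t_*)$, which is positive by (\ref{pos}). At this point we also have
$$P\subset\ker dF,\qquad G^{ij}\nabla_i\nabla_j\Phi\le0,\qquad \pa_t\Phi\ge-c .$$
But (\ref{heat}) and Lemma \ref{convex} give $\pa_t\Phi\le-c_0$, a contradiction. So the maximum is attained at $t=0$, and $\Theta(t_1)+ct_1\le\Theta(0)$. Letting $c\uparrow c_0$ proves Claim 5.

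\medskip
Claim 5 and (\ref{pos}) imply $T\le\Theta(0)/c_0$. The map $v$ is at bounded distance from the identity, and $d\le C\,d_h$ on $X$. Therefore
$$\Theta(0)\le\sup_{x\in X}d\big(x,v(\widetilde u_0(x))\big)\le C\Big(1+\sup_{x\in X}d_h\big(x,\widetilde u_0(x)\big)\Big),$$
which is the asserted bound on $T$.

Finally, suppose that $|du|+|\nabla du|$ stayed bounded on $[0,T)$. Then $\pa_tu$ would be bounded by (\ref{flow}), and by interpolation $du$ would be H\"older continuous in space and time. Thus (\ref{flow}) would be a uniformly parabolic diagonal system with H\"older coefficients. Schauder estimates would extend $u$ smoothly beyond $T$, contrary to maximality. \qed

\end{document}
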